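\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ic}{\mathrm{ic}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{Random zeta functions determine the Lyapunov spectrum}
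\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C30, 37H15; Secondary 37A35, 37D20}
\keywords{Random dynamical systems, dynamical zeta function, Lyapunov spectrum, natural boundary, joining}

\begin{document}
\begin{abstract}
We consider smooth expanding maps and weights chosen independently from a law of finite entropy. Under an irreducibility assumption, we prove that a single sample of the random zeta function almost surely determines the whole Lyapunov spectrum of the transfer operator cocycle, with multiplicities. The maps, the law and the realization of the noise are all unknown. Moreover, the singularities of the sample along any one arc of its circle of convergence suffice. The assumption holds for generic weights, already for one map with two weights. We also determine the set of Lyapunov exponents from one sample determinant, for the geometric potential and for irreducible products of matrices or trace class operators. For the latter, the result fails when the noise is continuous.
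\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

For a smooth expanding map with a smooth positive weight, periodic orbits determine the discrete spectrum of the transfer operator: the eigenvalues are the inverses of the zeros of a dynamical determinant \cite{Rue89}. For random compositions $T_\omega^n=T_{\omega_{n-1}}\circ\dots\circ T_{\omega_0}$, the eigenvalues are replaced by the Lyapunov exponents of the transfer operator cocycle. These describe the quenched pressure and the quenched rates of mixing; see \cite{FLQ13,GTQ21}. The corresponding count of periodic orbits is the sample-wise zeta function
\[
\zeta_\omega(z)=\exp\Bigl(\sum_{n\ge1}\frac{z^n}{n}Z_n(\omega)\Bigr),
\qquad
Z_n(\omega)=\sum_{T_\omega^nx=x}\ \prod_{j<n}g_{\omega_j}(T_\omega^jx).
\]
Baladi \cite{Bal98} asked whether $\zeta_\omega$ continues meromorphically, so that it might reveal the spectrum as in the deterministic case. Buzzi \cite{Buz02} found a natural boundary for products of $2\times2$ matrices. Nakano and Suzuki \cite{NS26} proved that, for expanding maps with non-degenerate random weights, the circle of convergence is almost surely a natural boundary. For the geometric potential they obtained a continuation to a larger disk.

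The radius of convergence gives the top Lyapunov exponent. The question behind Baladi's is whether $\zeta_\omega$ carries the other exponents at all, and a natural boundary suggests that it does not. We show that it does, and that they are recorded on every arc of the circle.

All systems below are driven by i.i.d.\ noise with finitely or countably many values and finite entropy. Precise definitions are given in Section~\ref{sec:setting}. Primes refer to a second system, which may have other maps, weights, noise and dimension.

\begin{thm}\label{thm:zeta}
Every expanding system satisfying \textup{(IR)} has a set $\Omega_0$ of full measure with the following property. Take two such systems, and take $\omega\in\Omega_0$ and $\omega'\in\Omega_0'$. Suppose that $\log\zeta_\omega$ and $\log\zeta'_{\omega'}$ have the same circle of convergence, and that $\zeta_\omega/\zeta'_{\omega'}$ extends meromorphically across one point of this circle. Then the two systems have the same Lyapunov spectrum, with multiplicities.

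In particular, there is one map $\Phi$, independent of the system, such that $\Phi(\zeta_\omega)$ is almost surely the Lyapunov spectrum.
\end{thm}

Assumption (IR) says that no common invariant subspace of the transfer operators splits the spectrum. It is generic in the following sense.

\begin{thm}\label{thm:generic}
Fix the maps $(T_\xi)_{\xi\in\Xi}$. Suppose either that $\Xi$ is infinite, or that $\Xi$ has at least two elements and all the maps coincide. Then there is a residual set of families of weights $(g_\xi)$ for which \textup{(IR)} holds, whatever the probabilities.
\end{thm}

For the geometric potential the first singularity is a nonrandom pole. We then use the sample-wise determinant
\[
d_\omega(z)=\exp\Bigl(-\sum_{n\ge1}\frac{z^n}n\tau_n(\omega)\Bigr),
\qquad
\tau_n(\omega)=\sum_{T^n_\omega x=x}\frac1{|\det(D_xT_\omega^n-\Id)|}.
\]

\begin{thm}\label{thm:geometric}
There is one map $\Phi$ such that, for every expanding system with the geometric potential satisfying \textup{(R)}, $\Phi(d_\omega)$ is almost surely the set of Lyapunov exponents.
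\end{thm}

Assumption (R) is a condition on the support of the noise. Any family satisfies it after one adds further maps with arbitrarily small total probability. The last result covers Buzzi's setting of matrix products, and shows that the discreteness of the noise matters.

\begin{thm}\label{thm:trace}
Consider irreducible systems of complex matrices, or of trace class operators on a Hilbert space, and put $d_\omega(z)=\exp(-\sum_{n\ge1}z^n\tr(\LL^n_\omega)/n)$. There is one map $\Phi$ such that $\Phi(d_\omega)$ is almost surely the set of finite Lyapunov exponents. No such map exists if continuous noise is allowed.
\end{thm}

Let us comment on the scope of these statements. Some hypothesis like (IR) is needed in Theorem~\ref{thm:zeta}. For a single orientation-preserving circle map with weight $1$, the zeta function depends only on the degree. Differentiation intertwines the transfer operator with that of the geometric potential, whose spectrum varies among Blaschke products \cite{SBJ13}. Without (IR), our proof still determines the spectrum on the irreducible subquotient that carries the top exponent. We do not prove that (IR) is generic for finitely many distinct maps. In Theorems~\ref{thm:geometric} and~\ref{thm:trace} we obtain multiplicities only among systems whose largest exponent (largest negative exponent, in Theorem~\ref{thm:geometric}) is simple. The maps $\Phi$ come from a uniqueness theorem and are not algorithms.

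The proof starts from two samples with the same singularities and produces a joining of the two noises. This step adapts the method of right limits of Agmon \cite{Agm49} and Breuer and Simon \cite{BS11}. The joining may mix past and future in an arbitrary way, and it matches only the top Oseledets spaces. The main point is that finite entropy forces the space of matched vectors to be independent of the past of the first noise. Irreducibility then spreads the matching to all exponents. The use of invariant subspaces follows Furstenberg and Kifer \cite{FK83}, and a multiple top exponent is handled by Ledrappier's invariance principle \cite{Led86}.

Section~\ref{sec:setting} states an abstract theorem, which is proved in Sections~\ref{sec:joining} and~\ref{sec:rigidity}. Section~\ref{sec:trace} treats trace class operators. Section~\ref{sec:expanding} treats expanding maps and verifies the assumptions.

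\section{Setting and assumptions}\label{sec:setting}

\subsection{Basic notions}

A \emph{system} consists of a finite or countable set $\Xi$, probabilities $p_\xi>0$ with
\[
H(p)=-\sum_\xi p_\xi\log p_\xi<\infty,
\]
and uniformly bounded operators $\LL_\xi$ on a separable complex Banach space $\BB$. Let $\sigma$ be the shift on $(\Omega,\PP)=(\Xi,p)^\Z$. The \emph{past} and the \emph{future} of $\omega$ are $\omega^-=(\omega_n)_{n<0}$ and $\omega^+=(\omega_n)_{n\ge0}$. We write $\LL_\omega=\LL_{\omega_0}$ and $\LL_\omega^n=\LL_{\omega_{n-1}}\cdots\LL_{\omega_0}$, and define $\LL_w$ in the same way for a finite word $w$. A subspace is \emph{invariant} if every $\LL_\xi$ preserves it. The system is \emph{irreducible} if $0$ and $\BB$ are its only closed invariant subspaces. For a sequence $y$, put
\[
\gr(y)=\limsup_{n\to+\infty}\frac1n\log|y_n|.
\]
We write $\rho$ and $\rho_\ess$ for the spectral radius and the essential spectral radius, and $\|\cdot\|_\ic$ for the Hausdorff measure of noncompactness, so that $\rho_\ess\le\|\cdot\|_\ic$.

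Let $\chi_1$ and $\chi_*$ be the almost sure exponential growth rates of $\|\LL^n_\omega\|$ and $\|\LL_\omega^n\|_\ic$. The system is \emph{quasi-compact} if $\chi_*<\chi_1$. In that case the semi-invertible Oseledets theorem \cite[Theorem~17]{FLQ13} gives Lyapunov exponents in $(\chi_*,\chi_1]$, accumulating at most at $\chi_*$. It also gives equivariant finite rank projections $\Pi_\chi(\omega)$, which are norm continuous on compact sets of measure arbitrarily close to $1$. On the range $E_\chi(\omega)$ the cocycle is invertible and nonzero vectors grow at rate $\chi$. The multiplicity is $m(\chi)=\dim E_\chi$. We put $\Pi_\chi=0$ if $\chi>\chi_*$ is not an exponent, and abbreviate $\Pi_{\chi_1}$, $E_{\chi_1}$, $m(\chi_1)$ to $\Pi_1$, $E_1$, $m$.

If $\beta>\chi_*$ is not an exponent, then
\[
\BB=E^\beta(\omega)\oplus V^\beta(\omega),\qquad
E^\beta=\bigoplus_{\chi>\beta}E_\chi,\qquad
V^\beta=\{x:\gr(\|\LL^n_\omega x\|)<\beta\},
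\]
and $\|\LL_\omega^n|_{V^\beta}\|$ grows at a rate less than $\beta$. On $E^\beta$ the determinant of the cocycle is bounded and its logarithm has finite Birkhoff averages. So the inverse cocycle is log-integrable, and the classical two-sided Oseledets theorem applies there. In particular, growth is uniform on the unit sphere of $E_\chi$, and every measurable equivariant subbundle of $E^\beta$ is the sum of its intersections with the spaces $E_\chi$.

A vector lies in $E^\beta(\omega)$ if and only if it has a backward orbit $(x_{-n})$ with $\gr(\|x_{-n}\|)<-\beta$. Indeed, for such an orbit, the $V^\beta$-component of $x_0$ is the image of that of $x_{-n}$. This image tends to $0$ along the returns of $\sigma^{-n}\omega$ to a set on which the projections and the estimate on $V^\beta$ are uniform. Thus $E^\beta$ depends only on the past, while $V^\beta$ depends only on the future.

\begin{lem}\label{lem:functor}
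Let two systems have the same noise, and let $A$ be a bounded operator with $A\LL_\xi=\LL'_\xi A$ for all $\xi$. Then $A\Pi_\chi=\Pi'_\chi A$ for $\chi>\max(\chi_*,\chi'_*)$. In particular, the multiplicity of $\chi>\chi_*$ on $\BB$ is the sum of its multiplicities on a closed invariant subspace $N$ and on $\BB/N$.
\end{lem}

\begin{proof}
By the descriptions above, $A$ maps $E^\beta$ into $E'^\beta$ and $V^\beta$ into $V'^\beta$. Passing to a subspace or a quotient at most doubles $\|\cdot\|_\ic$, so it does not increase $\chi_*$. Apply the first assertion to $N\to\BB$ and $\BB\to\BB/N$.
\end{proof}

The next lemma is a version of a result of Morris \cite{Mor12}, and we repeat his argument.

\begin{lem}\label{lem:radius}
For a quasi-compact system, $\gr(\rho(\LL_\omega^n))=\chi_1$ almost surely.
\end{lem}

\begin{proof}
Put $\Pi=\Pi_1(\omega)$ and fix a small $\varepsilon>0$. By recurrence, $\|\Pi_1(\sigma^n\omega)-\Pi\|\le1/4$ for infinitely many $n$. Let $x\ne0$ satisfy $\|x-\Pi x\|\le\|\Pi x\|$, and put $y=\LL^n_\omega\Pi x$. For large such $n$, uniformly in $x$,
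\[
\|y\|\ge e^{n(\chi_1-\varepsilon)}\|\Pi x\|,\qquad
\|y-\Pi y\|\le\|y\|/4,\qquad
\|\LL^n_\omega x-y\|=o(\|y\|).
\]
So $\LL^n_\omega$ preserves this cone and multiplies $\|\Pi x\|$ by at least $\frac12e^{n(\chi_1-\varepsilon)}$. Iteration gives the same lower bound for $\rho(\LL^n_\omega)$.
\end{proof}

An \emph{expanding system} is a family of $C^\infty$ maps $T_\xi$ and positive $C^\infty$ weights $g_\xi$ on $M=\R^d/\Z^d$, with noise as above, such that
\[
\sup_{\xi,x}\|(D_xT_\xi)^{-1}\|\le\kappa^{-1}<1,\qquad
\sup_\xi\bigl(\|DT_\xi\|_{C^r}+\|\log g_\xi\|_{C^r}\bigr)<\infty\quad\text{for all }r.
\]
Families of weights carry the Fr\'echet topology of the seminorms $\sup_\xi\|\log g_\xi\|_{C^r}$. The geometric potential is $g_\xi=|\det DT_\xi|^{-1}$. The transfer operators
\[
\LL_\xi f(x)=\sum_{T_\xi y=x}g_\xi(y)f(y)
\]
act on $C^r=C^r(M,\mathbb C)$ for each integer $r\ge1$. We write $\chi_*(r)$ for the value of $\chi_*$ on $C^r$; it tends to $-\infty$ by \eqref{eq:LY} below. The inclusion $C^{r+1}\subset C^r$ is injective with dense range. So by Lemma~\ref{lem:functor}, the space $E_\chi$ is the same for all $r$ with $\chi_*(r)<\chi$. The \emph{Lyapunov spectrum} is the resulting function $\chi\mapsto m(\chi)$ on $\R$.

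\subsection{The main assumptions}

\begin{assump}[IR]
For every $r\ge1$ and every closed invariant subspace $N\subset C^r$, at least one of the cocycles induced on $N$ and on $C^r/N$ has no exponent above $\chi_*(r)$.
\end{assump}

\begin{assump}[R]
Let $Y_1,Y_2,\dots$ enumerate the nonzero vector fields $\cos(2\pi k\cdot x)\partial_i$ and $\sin(2\pi k\cdot x)\partial_i$. There are a map $T$ and numbers $\delta_j>0$ such that the $C^\infty$ closure of $\{T_\xi\}$ contains every finite sum $T+\sum a_jY_j$ with $|a_j|\le\delta_j$.
\end{assump}

The third assumption concerns abstract systems. For expanding systems it will hold automatically.

\begin{assump}[M]
We have $m=1$, and for almost every $\omega$ there is $C(\omega)$ such that
\[
\bigl|\log\|\LL_\omega^nx\|-n\chi_1\bigr|\le C(\omega)+|n|^{2/3}
\qquad(n\in\Z,\ x\in E_1(\omega),\ \|x\|=1).
\]
\end{assump}

For a quasi-compact system, fix a shift-invariant set of full measure on which the above properties hold. Inside it, fix compact sets $K_j$ with $\PP(K_j)>1-1/j$ on which all the maps $\omega\mapsto\Pi_1(\sigma^n\omega)$, $n\in\Z$, are continuous. If (M) holds, we also require $C(\omega)$ to be bounded on $K_j$. We may assume that $K_j$ is the support of $\PP|_{K_j}$. A point of the invariant set is \emph{typical} if its forward orbit visits every cylinder and every $K_j$ with the frequency given by $\PP$. Almost every point is typical, and this notion involves only one system. Put
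\[
t_n(\omega)=\tr\bigl(\LL_\omega^n\Pi_1(\omega)\bigr).
\]

\begin{thm}\label{thm:abstract}
Take two irreducible quasi-compact systems and typical points $\omega_*$ and $\omega'_*$. Write $t_n=t_n(\omega_*)$ and $t_n'=t_n'(\omega_*')$. Then $\gr(t)=\chi_1$. Suppose moreover that one of the following holds:
\begin{itemize}
\item[(a)] $\gr(t-t')<\chi_1$;
\item[(b)] both systems satisfy \textup{(M)}, $\chi_1=\chi_1'$, and $\sum(t_n-t'_n)z^n$ extends holomorphically across a point of the circle $|z|=e^{-\chi_1}$.
\end{itemize}
Then the systems have the same exponents above $\max(\chi_*,\chi'_*)$. If $m=m'=1$, the multiplicities also agree.
\end{thm}

In the proof we multiply the operators of both systems by $e^{-\chi_1}$, so that $\chi_1=0$.

\section{A joining from two samples}\label{sec:joining}

Write $\Pi_1(\omega_*)=\sum_{i=1}^mv_i\otimes\nu_i$. Let the operators act diagonally on $\BB^m$, and put
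\[
x_*=(v_1,\dots,v_m),\qquad \ell(x_1,\dots,x_m)=\sum_i\nu_i(x_i).
\]
Then $t_n=\ell(\LL^n_{\omega_*}x_*)$. The functional $\ell$ stays fixed from now on. We define $x'_*$ and $\ell'$ in the same way.

\subsection{One functional sees every exponent}

\begin{lem}\label{lem:observe}
For almost every $\omega$, every $\chi>\chi_*$ and every nonzero $x\in E_\chi(\omega)^m$, we have $\gr(\ell(\LL_\omega^nx))=\chi$.
\end{lem}

\begin{proof}
We first show that $x=0$ if $\ell(\LL_wx)=0$ for all words $w$. Let $\mathcal A$ be the closed unital algebra generated by the $\LL_\xi$. By Lemma~\ref{lem:radius}, some $\LL_w$ has an eigenvalue of modulus greater than $\rho_\ess(\LL_w)$. Its Riesz projection $P$ has finite rank and lies in $\mathcal A$. By irreducibility, $P\mathcal AP$ acts irreducibly on $P\BB$. By Burnside's theorem it therefore contains a rank-one operator $v\otimes f$. Hence
\[
\sum_i\nu_i(Av)f(Bx_i)=0\qquad(A,B\in\mathcal A).
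\]
As $\mathcal Av$ is dense and the $\nu_i$ are linearly independent, $f(Bx_i)=0$ for all $B$. So $\mathcal Ax_i$ is not dense, and $x_i=0$.

Now fix $\beta>\chi_*$, not an exponent. Let $N^+(\omega)$ be the space of $x\in E^\beta(\omega)^m$ with $\ell(\LL_\omega^nx)=0$ for all $n\ge0$. Define $N^-(\omega)$ in the same way with $n<0$. The cocycle maps $N^+(\omega)$ injectively into $N^+(\sigma\omega)$, and its inverse maps $N^-(\sigma\omega)$ injectively into $N^-(\omega)$. Since $\PP$ is invariant, the dimensions cannot increase, so these maps are almost surely onto. It follows that $N^+=N^-$.

But $N^-$ depends only on the past. By Fubini's theorem, for almost every past, each $x\in N^-$ satisfies $\ell(\LL^n_\omega x)=0$ for all $n\geq0$ and almost every future. By the first paragraph, $N^+=N^-=0$.

Consequently there are $k$, $c>0$ and a set of positive measure on which $\max_{0\le n\le k}|\ell(\LL^n_\omega x)|\ge c\|x\|$ for all $x\in E^\beta(\omega)^m$. The returns to this set give the lower bound on the growth. The upper bound is clear.
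\end{proof}

\subsection{An analytic lemma}

Call a function on the unit circle \emph{Gevrey} if its Fourier coefficients are $O(e^{-c|n|^{4/5}})$ for some $c>0$. This is the usual Gevrey class of order $5/4$, a local regularity class containing the analytic functions and arbitrarily narrow bump functions. It is stable under products and under division by a function where that function does not vanish. Let $\mathcal Z$ be the space of sequences $(y_n)_{n\in\Z}$ with $y_n=O(e^{|n|^{2/3}})$. For bounded sequences, compare the following with \cite[Theorems~1.3 and~4.2]{BS11}.

\begin{lem}\label{lem:filter}
Let $\Psi(z)=\sum\psi_nz^n$ be a nonzero Gevrey function.
\begin{itemize}
\item[(1)] If $a\in\mathcal Z$ and $f(z)=\sum_{n\ge0}a_nz^n$ extends holomorphically to a neighborhood of the support of $\Psi$, then $(\psi*a)_n=O(e^{-n^{3/4}})$ as $n\to+\infty$.
\item[(2)] If $y\in\mathcal Z$, $\psi*y=0$ and $\gr(y)<0$, then $y=0$.
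\end{itemize}
\end{lem}

\begin{proof}
(1) Letting $s\uparrow1$ in $\Psi(z)f(sz)$, we see that $\sum_{k\ge0}\psi_{n-k}a_k$ is the $n$th Fourier coefficient of the Gevrey function $\Psi f$. The remaining sum is at most $C\sum_{k>0}e^{-c(n+k)^{4/5}+k^{2/3}}$.

(2) Let $\Gamma$ be an open arc on which $\Psi\ne0$. A Gevrey function supported in $\Gamma$ is a Gevrey multiple of $\Psi$, so its coefficient sequence also annihilates $y$ by convolution. Let $\Theta=\sum\theta_nz^n$ be a narrow nonnegative Gevrey bump at $1$. Apply the last remark to the functions $\Theta(z/\cdot)$. It shows that the continuous function $Y(z)=\sum\theta_ny_nz^n$ vanishes on an arc of the circle. Since $\gr(y)<0$, the function $Y$ extends holomorphically to an annulus $1<|z|<e^{c}$, continuously up to $|z|=1$. Hence $Y=0$. For any given $n$ we have $\theta_n\ne0$ if the bump is narrow enough, so $y_n=0$.
\end{proof}

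\subsection{Construction of the joining}

For $x\in E_1(\omega)^m$ put $O_\omega x=(\ell(\LL_\omega^nx))_{n\in\Z}$, and let
\[
a=O_{\omega_*}x_*-O'_{\omega_*'}x_*'.
\]
Thus $a_n=t_n-t_n'$ for $n\ge0$. In case (a), let $\psi$ be the unit mass at $0$. In case (b), all the sequences $O_\omega x$ and $O'_{\omega'}x'$ lie in $\mathcal Z$, and we choose $\psi$ as in Lemma~\ref{lem:filter}(1). In both cases,
\begin{equation}\label{eq:small}
(\psi*a)_{k+n}=o\bigl(\|\LL^k_{\omega_*}x_*\|\bigr)\quad\text{as }k\to+\infty,\text{ for each fixed }n.
\end{equation}
Put $G_\omega x=\psi*O_\omega x$. Each entry of $G_\omega x$ is continuous in $(\omega,x)$ over $K_j$. For $\hat\omega=(\omega,\omega')$ define
\[
U(\hat\omega)=\bigl\{(x,x')\in E_1(\omega)^m\oplus E_1'(\omega')^{m'}:G_\omega x=G'_{\omega'}x'\bigr\}.
\]
This family is equivariant. A \emph{joining} is a shift-invariant probability measure on $\Omega\times\Omega'$ with marginals $\PP$ and $\PP'$.

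\begin{lem}\label{lem:limit}
If \eqref{eq:small} holds, there is an ergodic joining $\mu$ with $U\ne0$ almost everywhere. If \eqref{eq:small} holds with $O_{\omega_*}x_*$ in place of $a$, then $G_\omega$ has a nonzero kernel for $\PP$-almost every $\omega$.
\end{lem}

\begin{proof}
The empirical measures of the orbit of $\hat\omega_*=(\omega_*,\omega_*')$ have convergent marginals, so they are tight. Any limit point $\mu$ is a joining. Let $Q_{j,N}$ be the set of $\hat\omega\in K_j\times K_j'$ for which some unit vector $(x,x')$ satisfies
\[
|(G_\omega x-G'_{\omega'}x')_n|\le1/N\qquad(|n|\le N).
\]
This set is compact. Apply \eqref{eq:small} to the normalization of $(\LL^k_{\omega_*}x_*,\LL'^k_{\omega'_*}x'_*)$. For large $k$, it shows that $\sigma^k\hat\omega_*$ lies in $Q_{j,N}$ whenever it lies in $K_j\times K_j'$. Hence $\mu(Q_{j,N})\ge1-2/j$. The sets $Q_{j,N}$ decrease in $N$, and $U\ne0$ on their intersection by compactness of the unit sphere. So $U\ne0$ almost everywhere, and we pass to an ergodic component. The second assertion is the same argument with the second system omitted.
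\end{proof}

If $\gr(t)<0$, the second assertion with $\psi$ the unit mass contradicts Lemma~\ref{lem:observe}. This proves the claim $\gr(t)=\chi_1$ in Theorem~\ref{thm:abstract}. Hence $\chi_1'=\chi_1=0$ in case (a) as well, and both hypotheses are symmetric in the two systems.

\begin{prop}\label{prop:joining}
For $\mu$-almost every $\hat\omega$, the space $U(\hat\omega)$ contains a pair $(x,x')$ with $x\ne0$.
\end{prop}

\begin{proof}
In case (a), if $(0,x')\in U$ then $x'=0$ by Lemma~\ref{lem:observe} for the second system.

In case (b), both top spaces are lines. If the claim fails, then $U=0\oplus E_1'$ almost everywhere, by ergodicity. So $G'$ vanishes $\PP'$-almost everywhere, and by continuity it vanishes on every $K'_j$. The orbit of $\omega_*'$ meets these sets, so $G'_{\omega_*'}x'_*=0$. The second assertion of Lemma~\ref{lem:limit} now gives $G=0$ almost everywhere. Then $E_1\oplus0\subset U$, a contradiction.
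\end{proof}

\section{Rigidity via entropy}\label{sec:rigidity}

\subsection{Independence from the past}

The next lemma is the place where finite entropy is used.

\begin{lem}\label{lem:entropy}
Let $\GG_k$ be the $\sigma$-algebra generated by $(\omega_n)_{n\ge0}$ and $(\omega'_n)_{n\ge k}$. Under any joining, the past $\omega^-$ is independent of $\GG_\infty=\bigcap_k\GG_k$.
\end{lem}

\begin{proof}
Let $\mathsf h<\infty$ be the entropy of the joining. For each $k$, the process $(\omega_n,\omega'_{n+k})_{n\in\Z}$ is a generator. Therefore
\[
\mathsf h=H(\omega_{-1},\omega'_{k-1}\mid\GG_k)
=H(\omega_{-1}\mid\GG_k)+H\bigl(\omega_0'\mid(\omega_n)_{n\ge-k},(\omega'_n)_{n>0}\bigr).
\]
As $k\to\infty$, the last term tends to $H(\omega'_0\mid\omega,(\omega'_n)_{n>0})$. By Pinsker's formula for two stationary processes of finite entropy (see \cite{Par69}), this limit equals $\mathsf h-H(p)$. Hence $H(\omega_{-1}\mid\GG_k)\to H(p)$, and so $\omega_{-1}$ is independent of $\GG_\infty$.

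By stationarity, $\omega_{-j-1}$ is independent of the corresponding shifted $\sigma$-algebra. That $\sigma$-algebra contains $\GG_\infty$ and makes $\omega_{-j},\dots,\omega_{-1}$ measurable. The lemma follows by induction on $j$.
\end{proof}

\subsection{Subspaces independent of the past}

We use the following consequence of irreducibility. Let $I(\omega^-)\ne0$ be a measurable equivariant family of finite-dimensional subspaces depending only on the past. Then
\begin{equation}\label{eq:span}
\text{a closed subspace containing $I(\omega^-)$ for almost every $\omega^-$ is equal to $\BB$.}
\end{equation}
Indeed, by separability there is a smallest such subspace $N$. Since $p_\xi>0$, the space $\LL_\xi^{-1}N$ has the same property. So $N$ is invariant.

We also use Ledrappier's invariance principle (\cite{Led86}; see \cite[Chapter~7]{Via14}). It concerns an invertible matrix cocycle over a one-sided shift, log-integrable together with its inverse, whose exponents are all equal. It states that, over the natural extension, every invariant measure on the projective bundle has conditional measures depending only on the one-sided sequence. We apply it to the exterior powers of the inverse cocycle on $E_1(\omega^-)$, over the shift that deletes $\omega_{-1}$. It shows that every measurable equivariant subbundle of $E_1$ depends only on the past.

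\begin{lem}\label{lem:control}
Let $\mu$ be an ergodic joining, and let $\beta\in(\chi_*,\chi_1)$ not be an exponent. Suppose that
\[
F=V^\beta\oplus\bigoplus_{\chi>\beta}F_\chi,
\]
where the $F_\chi(\hat\omega)\subset E_\chi(\omega)$ are measurable equivariant subbundles and $F_{\chi_1}\ne0$. Suppose also that $(F,\omega^+)$ is independent of $\omega^-$. Then $F_\chi\ne0$ for every exponent $\chi>\beta$. If $m=1$, then $F=\BB$.
\end{lem}

\begin{proof}
If $m=1$, then $E_1(\omega^-)\subset F$ almost surely. By Fubini's theorem and \eqref{eq:span}, $F=\BB$.

In general, suppose that $F_\chi=0$ for some exponent $\chi>\beta$. Write $u$ for futures and $\alpha,\tilde\alpha$ for pasts, and put
\[
J(u)=\bigl\{x\in\BB:\Pi_\chi(\tilde\alpha,u)\,\Pi_1(\alpha,u)\,x=0\text{ for almost every }(\alpha,\tilde\alpha)\bigr\}.
\]
This space contains $\ker\Pi_1$, which depends only on $u$, so it is closed. By Fubini's theorem, for almost every $(F,u)$ and almost every $\alpha$, the space $F$ is preserved by $\Pi_1(\alpha,u)$ and annihilated by $\Pi_\chi(\alpha,u)$. Hence $F\subset J(u)$, and $J(u)$ is strictly larger than $\ker\Pi_1$.

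The projections are equivariant, so
\[
\LL_\xi\,\Pi_\chi(\tilde\alpha,\xi u)\,\Pi_1(\alpha,\xi u)
=\Pi_\chi(\tilde\alpha\xi,u)\,\Pi_1(\alpha\xi,u)\,\LL_\xi .
\]
As $p_\xi>0$ and $\LL_\xi$ is injective on $E_\chi$, we obtain $\LL_\xi^{-1}J(u)\subset J(\xi u)$. The cocycle is invertible modulo $\ker\Pi_1$, so a comparison of codimensions and stationarity give equality almost surely. Thus $I=J\cap E_1$ is a nonzero equivariant subbundle of $E_1$.

By the invariance principle, $I$ depends only on the past. For almost every $u$, the space $J(u)$ contains $I(\alpha)$ for almost every $\alpha$. So $J(u)=\BB$ by \eqref{eq:span}. This means that, for almost every $(\tilde\alpha,u)$, the kernel of $\Pi_\chi(\tilde\alpha,u)$ contains $E_1(\alpha)$ for almost every $\alpha$. By \eqref{eq:span} again, $\Pi_\chi=0$, which is absurd.
\end{proof}

\subsection{Proof of the abstract theorem}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
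Let $\mu$ be the joining of Proposition~\ref{prop:joining}. Fix $\beta\in(\max(\chi_*,\chi_*'),0)$, not an exponent of either system. Over $\mu$, consider the direct sum cocycle $\hat\LL$ on $\BB^m\oplus\BB'^{m'}$, with spaces $\hat E_\chi$ and $\hat V^\beta$. The \emph{output} of $(x,x')$ is the sequence
\[
\bigl(\ell(\LL^n_\omega x)-\ell'(\LL'^n_{\omega'}x')\bigr)_{n\ge0}.
\]
It depends on $\hat\omega$ only through the joint future $\hat\omega^+$. Let $\mathcal Y$ be the space of restrictions to $n\ge0$ of the sequences $y\in\mathcal Z$ with $\psi*y=0$. Vectors of $U$ have outputs in $\mathcal Y$. No nonzero $y\in\mathcal Y$ has $\gr(y)<0$: in case (a) we have $\mathcal Y=0$, and in case (b) this is Lemma~\ref{lem:filter}(2).

\emph{Step 1: the matched vectors.} Let $D(\hat\omega^+)$ be the smallest subspace that contains $\hat V^\beta$ and contains $U(\hat\omega)$ for almost every past, with respect to the conditional law given $\hat\omega^+$. It is measurable. Indeed, in a future-measurable basis of the finite-dimensional quotient by $\hat V^\beta$, it is the range of the conditional expectation of the orthogonal projection onto the image of $U$.

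The space $D$ is spanned by $\hat V^\beta$ and finitely many spaces $U(\hat\omega)$ with the same future. So every vector of $D$ has an output of the form
\begin{equation}\label{eq:output}
y+s,\qquad y\in\mathcal Y,\quad\gr(s)<\beta.
\end{equation}
The space $\hat\LL^{-1}D(\sigma\hat\omega)$ depends only on the future and contains $\hat V^\beta$ and $U$. Hence it contains $D(\hat\omega)$. Its codimension equals that of $D(\sigma\hat\omega)$, so by stationarity it equals $D(\hat\omega)$ almost surely. Therefore
\[
D=\hat V^\beta\oplus\bigoplus_{\chi>\beta}D_\chi,
\]
with equivariant subbundles $D_\chi\subset\hat E_\chi$.

\emph{Step 2: an upper bound.} Let $\beta<\chi<0$ and $(x,0)\in D_\chi$. In \eqref{eq:output} we have $\gr(y)\le\chi<0$, so $y=0$. Thus $\gr(\ell(\LL^n_\omega x))<\beta$, and Lemma~\ref{lem:observe} gives $x=0$. So $D_\chi$ injects into $(E_\chi')^{m'}$, and
\begin{equation}\label{eq:upper}
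\dim D_\chi\le m'\cdot m'(\chi).
\end{equation}

\emph{Step 3: a lower bound.} By Proposition~\ref{prop:joining} and ergodicity, the projection $\pi$ onto one of the $m$ copies of $\BB$ satisfies $\pi U\ne0$ almost surely. Put $F=\pi D$ and $F_\chi=\pi D_\chi$. Then $F$ is a function of $\hat\omega^+$, and
\[
F(\hat\omega)=(\LL^k_\omega)^{-1}F(\sigma^k\hat\omega)\qquad(k\ge1).
\]
The right-hand side is $\GG_k$-measurable. So $(F,\omega^+)$ is $\GG_\infty$-measurable modulo null sets, and Lemma~\ref{lem:entropy} shows that it is independent of $\omega^-$. By Lemma~\ref{lem:control}, $D_\chi\ne0$ for every exponent $\chi>\beta$ of the first system. If $m=1$, then also $\dim D_\chi\ge m(\chi)$.

By \eqref{eq:upper}, every exponent of the first system in $(\beta,0)$ is an exponent of the second. If $m=m'=1$, then $m(\chi)\le m'(\chi)$. Exchanging the systems and letting $\beta$ decrease finishes the proof.
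\end{proof}

\section{Trace class operators}\label{sec:trace}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Here $\chi_*=-\infty$. If $\chi_1=-\infty$, the traces decay superexponentially. Otherwise, with $\|\cdot\|_{\tr}$ the trace norm,
\[
|\tr\LL_\omega^n-t_n(\omega)|\le\|\LL^{n-1}_{\sigma\omega}(\Id-\Pi_1(\sigma\omega))\|\,\|\LL_{\omega}\|_{\tr},
\]
and the right-hand side grows at a rate less than $\chi_1$. So the traces grow at rate $\chi_1$ at typical points. By Theorem~\ref{thm:abstract}(a), two systems with the same determinant at typical points have the same exponents. We may therefore define $\Phi(d)$ as the set of exponents of any system for which $d$ is a typical sample.

For the last assertion, fix $0<q\le1/10$. On the Hardy space of the unit disk, consider the trace class operators
\[
\LL f(z)=e^{s}e^{iaz}f(qz+b).
\]
Here $a\in\{0,1\}$, $b\in\{0,1/2\}$ and $s\in[0,1]+i[0,2\pi]$ are independent and uniformly distributed. A product of $n$ of them has the form
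\[
\LL_\omega^nf(z)=e^{s_0+\dots+s_{n-1}}e^{i(A_nz+B_n)}f(q^nz+z_n),
\]
where $A_n=\sum_{j<n}q^ja_{n-1-j}$, $z_n=\sum_{j<n}q^jb_j$ and $B_n\in\R$. Let $z_\infty=\lim z_n$. A function vanishing to order exactly $k$ at $z_\infty$ grows at rate $\frac12+k\log q$. These numbers, for $k\ge0$, are the exponents.

The family is irreducible. A nonzero $f$ does not vanish on the Cantor set of possible points $z_\infty$. So a closed invariant subspace containing $f$ contains $e^{iAz}$ for all $A$ in a Cantor set, and these functions span a dense subspace.

The trace of $f\mapsto\phi\cdot f(q^nz+z_n)$ is the value of $\phi$ at the fixed point, divided by $1-q^n$. The fixed point is real, so
\[
\tau_n:=\tr\LL^n_\omega=\frac{e^{s_0+\dots+s_{n-1}}e^{i\phi_n}}{1-q^n},
\]
with $\phi_n\in\R$ depending only on the $a_j$ and $b_j$. Put $\tau_0=1$. The ratios $\tau_n/\tau_{n-1}$ are then independent. Their logarithms, modulo $2\pi i$, are uniform on $c_n(q)+[0,1]+i[0,2\pi]$, where the $c_n(q)$ are real and
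\[
\sum_n|c_n(q)|\le2\sum_n|\log(1-q^n)|<\tfrac14.
\]
So the laws of $d_\omega$ for two values of $q$ are at total variation distance less than $1/2$. The two systems can thus be coupled so that their determinants coincide with positive probability, although their exponents differ.
\end{proof}

With $s\equiv0$ the same family has four letters, and the first part of the theorem recovers $q$.

\section{Uniformly expanding maps}\label{sec:expanding}

\subsection{Preliminary estimates and the zeta function}

We use the following results of \cite[Section~5]{NS26}, valid for every $\omega$. There are $\theta\in(0,1)$, numbers $\lambda_\omega$ and functions $h_\omega$ that are uniformly bounded above and away from zero, and uniformly bounded positive functionals $\nu_\omega$, such that $\LL_\omega h_\omega=\lambda_\omega h_{\sigma\omega}$ and $\nu_\omega(h_\omega)=\int h_\omega\,dx=1$. With $\lambda^n_\omega=\prod_{j<n}\lambda_{\sigma^j\omega}$, they satisfy
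\begin{gather}
\LL_\omega^n=\lambda_\omega^n\,h_{\sigma^n\omega}\otimes\nu_\omega+R^n_\omega,\qquad
\|R_\omega^n\|_{C^1}\le C\theta^n\lambda^n_\omega,\label{eq:gap}\\
Z_n(\omega)=\lambda_\omega^n\bigl(\nu_\omega(h_{\sigma^n\omega})+O(\theta^n)\bigr).\label{eq:Z}
\end{gather}
Differentiating along inverse branches gives the standard inequality
\begin{equation}\label{eq:LY}
\|\LL^n_\omega f\|_{C^r}\le C_r\lambda_\omega^n\bigl(\kappa^{-rn}\|f\|_{C^r}+\|f\|_{C^{r-1}}\bigr).
\end{equation}
Hence $\chi_1=\EE[\log\lambda]$ and $\chi_*(r)\le\chi_1-r\log\kappa$. The $h_\omega$ are limits of normalized iterates of $1$, so they are bounded in every $C^r$. Apply \eqref{eq:LY} to $R^{n+k}_\omega f=\LL^n_{\sigma^k\omega}R^k_\omega f$ with $|n-k|\le1$, and use induction on $r$. This shows that \eqref{eq:gap} holds in every $C^r$, with constants depending on $r$. In particular,
\[
h_\omega=\frac{\LL^n_{\sigma^{-n}\omega}1}{\int\LL^n_{\sigma^{-n}\omega}1\,dx}+O(\theta^n),
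\qquad
\nu_\omega=\frac1{\lambda^n_\omega}\int\LL_\omega^n(\cdot)\,dx+O(\theta^n).
\]
Thus $h_\omega$, $\lambda_\omega$ and $\nu_\omega$ are H\"older continuous in $\omega$, the function $h_\omega$ depends only on the past, and $\nu_{\sigma\omega}\LL_\omega=\lambda_\omega\nu_\omega$.

In $C^r$, define the closed invariant subspaces
\[
\HH=\overline{\operatorname{span}}\{h_\omega:\omega\in\Omega\},\qquad
\NN=\bigcap_{\omega\in\Omega}\ker\nu_\omega,
\]
and put $\BB_r=\HH/(\HH\cap\NN)$.

\begin{lem}\label{lem:principal}
The system on $\BB_r$ is irreducible and quasi-compact, satisfies \textup{(M)}, and has $t_n(\omega)=\lambda_\omega^n\nu_\omega(h_{\sigma^n\omega})$. Assumption \textup{(IR)} holds if and only if, for every $r$, neither $\NN$ nor $C^r/\HH$ has an exponent above $\chi_*(r)$. In that case $\BB_r$ and $C^r$ have the same exponents above $\chi_*(r)$, with the same multiplicities.
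\end{lem}

\begin{proof}
Let $\nu_\omega(f)\ne0$ and $\tilde\omega\in\Omega$. Modify $\omega$ by placing $\tilde\omega_{-n},\dots,\tilde\omega_{-1}$ at the positions $n,\dots,2n-1$. By \eqref{eq:gap} and continuity, the normalized $2n$th iterate of $f$ along this sequence tends to $\nu_\omega(f)h_{\tilde\omega}$. So every closed invariant subspace either lies in $\NN$ or contains $\HH$. This gives irreducibility. Since $\HH$ and $C^r/\NN$ both have the exponent $\chi_1$, it also gives the assertions about (IR), by Lemma~\ref{lem:functor}.

By \eqref{eq:gap}, $\Pi_1(\omega)=h_\omega\otimes\nu_\omega$, which gives $t_n$. The norm of $h_\omega$ in $\BB_r$ is bounded above and away from zero, because $\nu_\omega(h_\omega)=1$. As $\log\lambda$ is H\"older, the squared influences of the coordinates of $\omega$ on $\log\lambda^n_\omega$ have sum $O(n)$. The bounded differences inequality gives
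\[
\PP\bigl(|\log\lambda_\omega^n-n\chi_1|\ge n^{2/3}\bigr)\le2e^{-cn^{1/3}}.
\]
The same holds for $\lambda^n_{\sigma^{-n}\omega}$, and (M) follows from the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
Let $\Omega_0$ be the set of points that are typical for every $\BB_r$. By \eqref{eq:Z} and positivity, $Z_n$ is comparable to $\lambda_\omega^n$ for large $n$. So the common radius of convergence is $e^{-\chi_1}=e^{-\chi_1'}$. The function
\[
z\,\partial_z\log(\zeta_\omega/\zeta'_{\omega'})=\sum_{n\ge1}(Z_n(\omega)-Z'_n(\omega'))z^n
\]
is meromorphic near a point of the circle, hence holomorphic near some point of it. By \eqref{eq:Z}, it differs from $\sum(t_n-t_n')z^n$ by a series converging in a larger disk. So Theorem~\ref{thm:abstract}(b) applies to $\BB_r$ and $\BB'_r$. We conclude by Lemma~\ref{lem:principal}, letting $r\to\infty$. The map $\Phi$ is defined as in Section~\ref{sec:trace}.
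\end{proof}

\subsection{Verification of (IR) for generic weights}

The idea is to perturb the weights while keeping a given product $\LL_w$ exactly fixed.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
\emph{Step 1: reduction to two determinants.} Suppose that $\NN$ has an exponent above $\chi_*(r)$. By Lemma~\ref{lem:radius}, some word $w$ satisfies $\rho(\LL_w|_\NN)>2\|\LL_w\|_\ic$. So $\LL_w$ has an eigenvector in $\NN$ whose eigenvalue has modulus greater than $\rho_\ess(\LL_w)$. In the same way, if $C^r/\HH$ has such an exponent, then some $\LL_w$ has an eigenfunctional of this kind that annihilates $\HH$. By Lemma~\ref{lem:principal}, it suffices to exclude both possibilities.

Fix $r$, a nonempty word $w=w_0w_1\cdots$ and a rational $t>0$. Let $\mathcal U$ be the open set of weights for which $\rho_\ess(\LL_w)<t$ on $C^r$ and $\LL_w$ has no eigenvalue of modulus $t$. Let $(v_j)_{j\le N}$ and $(\varphi_j)_{j\le N}$ be bases of the ranges of the Riesz projection for $\{|z|>t\}$ and of its adjoint. We may assume $N\ge1$. Let $h_w$ and $\nu_w$ be the values of $h$ and $\nu$ at the periodic sequence $w^\infty$. They are the leading eigenvector and eigenfunctional of $\LL_w$.

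If $\Xi$ is infinite, choose a letter $\xi$ not occurring in $w$. Otherwise choose any $\xi\ne w_0$. Consider
\begin{equation}\label{eq:dets}
\det\bigl[\nu_w(\LL_\xi^iv_j)\bigr]_{1\le i,j\le N},\qquad
\det\bigl[\varphi_j(\LL_\xi^ih_w)\bigr]_{1\le i,j\le N}.
\end{equation}
If the first is nonzero, no nonzero combination of the $v_j$ lies in $\NN$. If the second is nonzero, no nonzero combination of the $\varphi_j$ annihilates $\HH$. Both conditions are open in $\mathcal U$. We show that each is dense in $\mathcal U$. The theorem then follows by removing countably many nowhere dense sets.

\emph{Step 2: perturbations that fix $\LL_w$.} Put $T=T_\xi$ and $S\phi=\phi\circ T$, and let $\phi$ be a smooth real function. If $\Xi$ is infinite, add $\phi$ to $\log g_\xi$ and put $b(S)=1$. If $\Xi$ is finite, all the maps coincide, and we put
\[
b(S)=\sum_{j:\,w_j=w_0}S^j,\qquad a(S)=\sum_{j:\,w_j=\xi}S^j.
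\]
We then add $b(S)\phi$ to $\log g_\xi$ and subtract $a(S)\phi$ from $\log g_{w_0}$. The logarithm of the weight of $\LL_w$ changes by $a(S)b(S)\phi-b(S)a(S)\phi=0$.

In both cases $\LL_w$ is unchanged, and so are $v_j,\varphi_j,h_w,\nu_w$. The operator $\LL_\xi^i$ becomes $f\mapsto\LL_\xi^i(e^{c_i(S)\phi}f)$, where
\[
c_i(S)=(1+S+\dots+S^{i-1})\,b(S).
\]
The polynomials $c_i$ have nonnegative coefficients, $c_i(0)=1$, and the numbers $c_i(1)$ are distinct. Each determinant in \eqref{eq:dets} becomes
\[
\Delta(\phi)=\Theta(e^{\Psi_\phi}),\qquad
\Psi_\phi(x_1,\dots,x_N)=\sum_i(c_i(S)\phi)(x_i).
\]
Here $\Theta$ is the distribution on $M^N$ whose value on $f_1\otimes\dots\otimes f_N$ is $\det[\nu_w(\LL_\xi^i(f_iv_j))]$ or $\det[\varphi_j(\LL^i_\xi(f_ih_w))]$, respectively. Since $s\mapsto\Delta(s\phi)$ is entire, it suffices to find one $\phi$ with $\Delta(\phi)\ne0$.

\emph{Step 3: the support of $\Theta$ has nonempty interior.} Every nonzero $\varphi$ in the span of the $\varphi_j$ has full support; compare \cite{Jez26}. Indeed, write $\varphi=\varphi^{(k)}\circ\LL_w^k$ with $\varphi^{(k)}$ in the same span. A transfer operator maps the test functions on a small ball onto the test functions on its image. So if $\varphi$ vanishes on a ball, then $\varphi^{(k)}$ vanishes on the image of this ball under $k$ iterates of the map associated with $w$. For large $k$ this image is $M$.

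In particular, the positive measures $\nu_w\circ\LL^i_\xi$ have full support. The first $\Theta$ is their product multiplied by the nonzero continuous function $\det[v_j(x_i)]$, which proves the claim in that case.

For the second $\Theta$, note that the $\varphi_j$ are linearly independent on every open set. Given small balls $B_i$, we can therefore choose test functions $f_i$ on $B_i$ with $\varphi_j(\LL_\xi^i(f_ih_w))=\delta_{ij}$. So the second $\Theta$ has full support.

\emph{Step 4: conclusion.} Choose $x^0$ in the support of $\Theta$ such that the forward $T$-orbits of $x^0_1,\dots,x^0_N$ are infinite and pairwise disjoint. Such points are dense in $M^N$. We have $\Psi_\phi(x)=\int\phi\,d\eta_x$, where
\[
\eta_x=\sum_ic_i(T_*)\delta_{x_i}.
\]
Suppose that $\eta_x=\eta_{x^0}$. Each $x_i$ is an atom of this measure, so it lies on one of the $N$ orbits. That orbit carries the whole $i$th summand. Each orbit has positive mass and the masses $c_i(1)$ are distinct, so $x_i$ lies on the orbit of $x^0_i$. As $x_i^0$ is also an atom and is not periodic, $x_i=x_i^0$.

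Thus the functions $\Psi_\phi$ separate $x^0$ from every other point. They also give local coordinates at $x^0$, since $\Psi_\phi(x)=\phi(x_i)$ near $x^0$ when $\phi$ is supported near $x^0_i$. By compactness, finitely many of them form a map $\Psi:M^N\to\R^k$ that embeds a neighborhood of $x^0$ and takes the value $\Psi(x^0)$ only at $x^0$. Every test function supported close to $x^0$ is then a smooth function of $\Psi$.

If $\Delta$ vanished identically, analyticity would give $\Theta(e^{iy\cdot\Psi})=0$ for all $y\in\R^k$. Then $\Psi_*\Theta=0$, so $\Theta$ would vanish near $x^0$. This contradicts the choice of $x^0$.
\end{proof}

\subsection{The geometric potential}

Now $\lambda_\omega=1$ and $\nu_\omega$ is Lebesgue measure. The subspace $C_0^r$ of functions of mean zero is invariant, and it carries all the negative exponents above $\chi_*(r)$.

\begin{lem}\label{lem:expansion}
For almost every $\omega$ and every $\gamma<0$,
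\[
\gr\Bigl(\tau_n(\omega)-1-\sum_{\gamma<\chi<0}\tr\bigl(\LL^n_\omega\Pi_\chi(\omega)\bigr)\Bigr)\le\gamma.
\]
\end{lem}

\begin{proof}
We use the regularization argument of \cite{Liv05} and \cite[Section~5]{NS26}. Let $\varrho_\varepsilon$ be the mollifier associated with an even smooth bump $\varrho\geq0$ of integral $1$. With $e_k(x)=e^{2\pi ik\cdot x}$, put
\[
\tr_\varepsilon A=\sum_{k\in\Z^d}\widehat\varrho(\varepsilon k)\,\widehat{Ae_k}(k).
\]
By \cite[Lemma~5.4]{NS26}, $|\tau_n(\omega)-\tr_\varepsilon\LL_\omega^n|\le C\varepsilon$ for $0<\varepsilon<\varepsilon_0$. Integrating by parts $r$ times gives $|\widehat{Ae_k}(k)|\le C_r\|A\|_{C^r}$. Hence $|\tr_\varepsilon A|\le C_r\varepsilon^{-d}\|A\|_{C^r}$. Finally, for $f\in C^{r+1}$ and $\varphi\in(C^r)^*$,
\[
|\tr_\varepsilon(f\otimes\varphi)-\varphi(f)|=|\varphi(\varrho_\varepsilon*f-f)|\le C\varepsilon\|\varphi\|\,\|f\|_{C^{r+1}}.
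\]

Take $\beta<(d+1)\gamma$, not an exponent, and take $r$ with $-r\log\kappa<\beta$. On $C^r$, let $P=\sum_{\chi>\beta}\Pi_\chi(\omega)$. Its range lies in $C^{r+1}$, where the cocycle is uniformly bounded by \eqref{eq:LY}. Apply the three estimates to $\LL^n_\omega$, to $\LL_\omega^n(\Id-P)$ and to $\LL^n_\omega P$, respectively. We obtain
\[
|\tau_n(\omega)-\tr(\LL^n_\omega P)|\le C_\omega\bigl(\varepsilon+\varepsilon^{-d}e^{n\beta}\bigr).
\]
Choose $\varepsilon=\varepsilon_0e^{n\beta/(d+1)}$. The exponent $0$ contributes $\int h_{\sigma^n\omega}\,dx=1$ to the trace, and the exponents in $(\beta,\gamma]$ contribute terms of growth at most $\gamma$.
\end{proof}

\begin{lem}\label{lem:rich}
Under \textup{(R)}, the system on $C_0^r$ is irreducible for every $r\ge1$.
\end{lem}

\begin{proof}
Write $\LL_T$ for the transfer operator of a map $T$ with the geometric potential. Let $N\subset C^r_0$ be closed and invariant, and let $0\ne f\in N$. By strong continuity, $N$ is preserved by $\LL_{\tilde T}$ for every $\tilde T$ in the closure of the family. For $T$ as in (R), small $a\in\R^d$ and small $s$, it therefore contains
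\[
\LL_{T+a+sY_j}f=(\LL_{T+sY_j}f)(\cdot-a).
\]
Average over $a$ against $\varrho_\varepsilon$, and then differentiate at $s=0$. We find that
\[
\varrho_\varepsilon*\Div\LL_T(fY)\in N
\]
for all small $\varepsilon$ and $Y=Y_j$, where $\LL_T$ acts componentwise. By density, this holds for every continuous complex vector field $Y$.

Let $B$ be a small ball on whose closure $f\ne0$ and $T$ is injective. Every smooth vector field $W$ with compact support in $T(B)$ has the form $\LL_T(fY)$. Letting $\varepsilon\to0$, we obtain $\Div W\in N$.

Let $\varphi\in(C^r)^*$ annihilate $N$. Then so does $\varphi\circ\LL_T^n$, which is the pullback of the distribution $\varphi$ by $T^n$. This pullback thus has zero gradient on $T(B)$. So $\varphi$ has zero gradient on $T^{n+1}(B)$, which equals $M$ for large $n$. Hence $\varphi$ is a multiple of Lebesgue measure, and $N=C_0^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
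If there is no negative exponent, then $\gr(\tau_n-1)=-\infty$ by Lemma~\ref{lem:expansion}. Otherwise let $\chi_2$ be the largest negative exponent. For large $r$, the system on $C^r_0$ is quasi-compact with top exponent $\chi_2$, and it is irreducible by Lemma~\ref{lem:rich}. By Lemma~\ref{lem:expansion}, its sequence $t_n$ satisfies
\[
\gr(\tau_n-1-t_n)<\chi_2.
\]
In particular, $\gr(\tau_n-1)=\chi_2$ at typical points.

Restrict to the points $\omega$ at which Lemma~\ref{lem:expansion} holds and which, if $\chi_2$ exists, are typical for all large $r$. Suppose that $d_\omega=d'_{\omega'}$ at two such points. Then either neither system has a negative exponent, or $\chi_2=\chi_2'$ and Theorem~\ref{thm:abstract}(a) applies on $C_0^r$ for all large $r$. In both cases the two systems have the same set of exponents. So $\Phi$ is well defined as in Section~\ref{sec:trace}.
\end{proof}

\begin{thebibliography}{GTQ21}

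\bibitem[Agm49]{Agm49} S.~Agmon, \emph{Sur les s\'eries de Dirichlet}, Ann. Sci. \'Ecole Norm. Sup. \textbf{66} (1949), 263--310.

\bibitem[Bal98]{Bal98} V.~Baladi, \emph{Periodic orbits and dynamical spectra}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 255--292.

\bibitem[BS11]{BS11} J.~Breuer and B.~Simon, \emph{Natural boundaries and spectral theory}, Adv. Math. \textbf{226} (2011), 4902--4920.

\bibitem[Buz02]{Buz02} J.~Buzzi, \emph{Some remarks on random zeta functions}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 1031--1040.

\bibitem[FLQ13]{FLQ13} G.~Froyland, S.~Lloyd and A.~Quas, \emph{A semi-invertible Oseledets theorem with applications to transfer operator cocycles}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 3835--3860.

\bibitem[FK83]{FK83} H.~Furstenberg and Y.~Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. \textbf{46} (1983), 12--32.

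\bibitem[GTQ21]{GTQ21} C.~Gonz\'alez-Tokman and A.~Quas, \emph{Stability and collapse of the Lyapunov spectrum for Perron--Frobenius operator cocycles}, J. Eur. Math. Soc. \textbf{23} (2021), 3419--3457.

\bibitem[J\'ez26]{Jez26} M.~J\'ez\'equel, \emph{Properties of resonant states for generic smooth expanding maps}, arXiv:2607.25686.

\bibitem[Led86]{Led86} F.~Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices}, in: Lyapunov Exponents, Lecture Notes in Math. 1186, Springer, 1986, 56--73.

\bibitem[Liv05]{Liv05} C.~Liverani, \emph{Fredholm determinants, Anosov maps and Ruelle resonances}, Discrete Contin. Dyn. Syst. \textbf{13} (2005), 1203--1215.

\bibitem[Mor12]{Mor12} I.~D.~Morris, \emph{The generalised Berger--Wang formula and the spectral radius of linear cocycles}, J. Funct. Anal. \textbf{262} (2012), 811--824.

\bibitem[NS26]{NS26} Y.~Nakano and S.~Suzuki, \emph{Random zeta functions under a spectral gap}, arXiv:2611.40411.

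\bibitem[Par69]{Par69} W.~Parry, \emph{Entropy and Generators in Ergodic Theory}, Benjamin, 1969.

\bibitem[Rue89]{Rue89} D.~Ruelle, \emph{The thermodynamic formalism for expanding maps}, Comm. Math. Phys. \textbf{125} (1989), 239--262.

\bibitem[SBJ13]{SBJ13} J.~Slipantschuk, O.~F.~Bandtlow and W.~Just, \emph{Analytic expanding circle maps with explicit spectra}, Nonlinearity \textbf{26} (2013), 3231--3245.

\bibitem[Via14]{Via14} M.~Viana, \emph{Lectures on Lyapunov Exponents}, Cambridge University Press, 2014.

\end{thebibliography}
\end{document}
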